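\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Hardy threshold in Benedicks' theorem]
      {The critical Hardy Gaussian is the sharp threshold in Benedicks' theorem
       for Schr\"odinger evolutions}
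\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Benedicks' theorem, a nonzero free Schr\"odinger wave cannot be supported in sets of
finite measure at two different times. We find the exact Gaussian rate at which a
time-dependent potential has to decay for this to remain true. On $\R^n\times[0,1]$,
$n\ge1$, it is true for every measurable complex potential with
$|V(x,t)|\le Ce^{-\gamma|x|^2}$ and $\gamma>1/4$. For these potentials we prove more: the
sharp Hardy uncertainty principle holds when Gaussian decay is assumed only
\emph{outside sets of finite measure}. At the Hardy endpoint $\gamma=1/4$ we construct a
smooth real potential and a nonzero Schwartz solution whose supports at times $0$ and $1$
have finite measure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $n\ge1$, and let $u\in C([0,1];L^2(\R^n))$ solve
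\begin{equation}\label{eq:schr}
  i\partial_tu+\Delta u=V(x,t)\,u\qquad\text{on }\R^n\times[0,1],
\end{equation}
where $V$ is bounded. If $V=0$, then $u(\cdot,0)$ and $u(\cdot,1)$ form a Fourier pair up
to a dilation and unimodular factors. Each uncertainty principle thus gives a uniqueness
theorem from two times, and one would like to know which of these survive a potential.
For Hardy's principle \cite{Hardy}, Escauriaza, Kenig, Ponce and Vega proved the following
\cite[Thm.~1]{EKPV-Duke}. If $V$ is bounded,
$\int_0^1\|V(t)\|_{L^\infty(|x|>R)}\,dt\to0$ as $R\to\infty$, and $0\le t_0<t_1\le1$, then
\begin{equation}\label{eq:ekpv}
  e^{\gamma|x|^2}u(t_0),\ e^{\gamma|x|^2}u(t_1)\in L^2(\R^n),\quad
  4\gamma(t_1-t_0)>1\quad\Longrightarrow\quad u\equiv0 .
\end{equation}
The critical Gaussian for the interval $[0,1]$ is therefore $e^{-|x|^2/4}$. Uniqueness
fails at this endpoint. This was shown for a complex potential in \cite{EKPV-Duke} and for
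real electromagnetic potentials in \cite{CF}. Fu and Sun \cite{FS} recently obtained a
compactly supported real scalar example, answering a question from \cite{EKPV-BAMS}.

Much less is known about the theorem of Benedicks \cite{Ben} and Amrein and Berthier
\cite{AB}, which says that a nonzero $L^2$ function and its Fourier transform cannot both
vanish outside sets of finite measure. Quantitative forms are due to Nazarov \cite{Naz} and
Jaming \cite{Jam}. Wang, Wang and Zhang \cite{WWZ} interpreted them as observability
inequalities at two times and proposed an extension to equations with potentials. In the
presence of a potential, uniqueness is known for supports that are bounded or lie in a
convex cone or a half-space \cite{KPV,IK}. D'Ancona and Fiorletta \cite{DF} proved the
observability inequality for compact sets and a wide class of time-independent
Hamiltonians. For sets of finite measure they require a symmetry of the Hamiltonian, or
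else a dispersive estimate and a time that is large in terms of the measures. The general
case is out of reach of the usual methods. The classical proofs use translation invariance,
which the potential destroys, and Carleman estimates use decay, which a support of finite
measure does not provide. To our knowledge the published literature leaves the question
open even for $V\in C_c^\infty(\R^n\times[0,1])$.

In this paper we answer the question in terms of the Gaussian decay of the potential, in
every dimension. The dividing line is the Hardy endpoint. Above it, the theorems of Hardy
and Benedicks merge into one statement, with no assumption of regularity, reality,
smallness or symmetry. At the endpoint, even Benedicks' theorem fails.

\begin{theorem}\label{thm:main}
Let $\gamma>1/4$, and let $V\colon\R^n\times[0,1]\to\C$ be measurable with
$|V(x,t)|\le Ce^{-\gamma|x|^2}$. Let $E,F\subset\R^n$ have finite measure. If
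$u\in C([0,1];L^2(\R^n))$ solves \eqref{eq:schr} and
\begin{equation}\label{eq:hyp}
  e^{\gamma|x|^2}u(\cdot,0)\in L^2(\R^n\setminus E),\qquad
  e^{\gamma|x|^2}u(\cdot,1)\in L^2(\R^n\setminus F),
\end{equation}
then $u\equiv0$. In particular, no nonzero solution is supported in sets of finite measure
at both times.
\end{theorem}

\begin{corollary}\label{cor:obs}
For $V,E,F$ as in Theorem~\ref{thm:main} there is a constant $C$ such that every solution
of \eqref{eq:schr} satisfies
\[
  \|u(\cdot,0)\|_{L^2(\R^n)}\le C\bigl(\|u(\cdot,0)\|_{L^2(\R^n\setminus E)}
  +\|u(\cdot,1)\|_{L^2(\R^n\setminus F)}\bigr).
\]
\end{corollary}

\begin{theorem}\label{thm:example}
For every $n\ge1$ there are a real-valued $V\in C^\infty(\R^n\times[0,1])$ with
\[
  |\partial_{x,t}^\alpha V(x,t)|\le C_\alpha e^{-|x|^2/4}\qquad\text{for all }\alpha,
\]
a closed set $E\subset\R^n$ of finite measure, and a nonzero solution
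$u\in C^\infty([0,1];\mathcal S(\R^n))$ of \eqref{eq:schr} such that $u(\cdot,0)$ and
$u(\cdot,1)$ both vanish outside $E$.
\end{theorem}

The main step in Theorem~\ref{thm:main} is to show that the exceptional sets disappear at
intermediate times, with an arbitrarily small loss in the Gaussian rate. For this we split
the identity into two operators, one nearly annihilating $E$ at time $0$ and the other
nearly annihilating $F$ at time $1$, both of which respect an exponential weight at every
time. They are built from Nazarov's random lattices and the corona theorem. For
Theorem~\ref{thm:example} we start from an endpoint solution of the kind found in
\cite{FS}. Its tail is erased at times $0$ and $1$ with the help of fast wave packets that
start from thin shells. As in \cite{FS}, the potential is made real through the continuity
equation.

Section~\ref{sec:unique} contains the proofs of Theorem~\ref{thm:main} and
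Corollary~\ref{cor:obs}. Section~\ref{sec:construction}, which can be read independently,
contains the proof of Theorem~\ref{thm:example}. Other normalizations and the case $V=0$
are discussed in Section~\ref{sec:remarks}.

\section{The uniqueness theorem}\label{sec:unique}

We write $U(t)=e^{it\Delta}$, $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$ and
$\ip\xi=(1+|\xi|^2)^{1/2}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator
norm on $L^2$. We may assume that $E$ and $F$ are Borel sets. Most of this section is
devoted to the following statement, which holds for every $\gamma>0$.

\begin{proposition}[Interior decay]\label{prop:interior}
Let $u\in C([0,1];L^2)$ solve $i\partial_tu+\Delta u=S$, where
$e^{\gamma|x|^2}S\in L^1([0,1];L^2)$. Assume \eqref{eq:hyp} with $|E|,|F|<\infty$. Then
$e^{\gamma'|x|^2}u(t)\in L^2(\R^n)$ whenever $0<t<1$ and $0<\gamma'<\gamma$.
\end{proposition}

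\subsection{A causal partition of the identity}
Fix a unit vector $\omega$. We call a bounded operator $A$ \emph{causal} if, for all
$t\in[0,1]$ and $R\in\R$, the operator $U(t)AU(-t)$ preserves the space of functions
supported in $\{\omega\cdot x\le R\}$. Causal operators form a weakly closed algebra. If
$A$ is causal, the $L^2$ norm of $U(t)Aw$ over $\{\omega\cdot x>R\}$ is at most $\|A\|$
times that of $U(t)w$. Squaring and integrating against $2\lambda e^{2\lambda R}\,dR$ gives
\begin{equation}\label{eq:causal}
  \|e^{\lambda\omega\cdot x}U(t)Aw\|\le\|A\|\,\|e^{\lambda\omega\cdot x}U(t)w\|,
  \qquad\lambda\ge0,\quad 0\le t\le1 .
\end{equation}

We identify $\phi\in L^\infty(\R^n)$ with a multiplication operator, and write
$\widetilde\phi=U(-1)\phi U(1)$ for multiplication at time $1$. For $\tau\ne0$,
\begin{equation}\label{eq:chirp}
  U(\tau)\phi U(-\tau)=e^{i|x|^2/4\tau}\,\phi(2i\tau\nabla)\,e^{-i|x|^2/4\tau},
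\end{equation}
and $\phi(2i\tau\nabla)$ is convolution with a distribution supported in
$2\tau\operatorname{supp}\hat\phi$. Hence $\phi$ is causal if $\hat\phi$ is supported in
$\{\omega\cdot\xi\le0\}$, and $\widetilde\phi$ is causal if $\hat\phi$ is supported in
$\{\omega\cdot\xi\ge0\}$.

We use the corona theorem for countably many functions \cite{Ros,TW} in the following form.
If $p_1,p_2,\dots$ are holomorphic in the upper half-plane and
$\delta^2\le\sum|p_j|^2\le1$ there, then there are holomorphic functions $r_j$ with
\begin{equation}\label{eq:corona}
  \sum r_jp_j=1,\qquad\Bigl(\sum|r_j|^2\Bigr)^{1/2}\le C\delta^{-4},
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}[Causal partition]\label{lem:partition}
There is $c_n>0$ with the following property. Let $0<\eps<1$ and $|E|,|F|\le c_n\eps$. For
every unit vector $\omega$ and every $\Lambda\ge0$ there is a causal operator $A$ with
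\[
  \|A\|\le Ce^{\eps\Lambda},\qquad
  \|A\one_E\|+\|(I-A)\widetilde\one_F\|\le Ce^{-(1-\eps)\Lambda},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Rotate so that $\omega=(1,0,\dots,0)$, write $x=(x_1,x')$, and put $\mu=\max(|E|,|F|)$.
Let $G$ be a random real $n\times n$ matrix, uniformly distributed in $\{\|G-I\|\le1/2\}$.
Set
\[
  E_G=E+2\pi(G^{\mathsf T})^{-1}\Z^n,\qquad F_G=\bigcup_{m\in\Z^n\setminus\{0\}}(F+2Gm).
\]
The period lattice of $E_G$ has covolume at least $1$, so $E_G$ has density
$\ell_G\le\mu$. For $m\ne0$, the law of $Gm$ has a density bounded by $C_n|m|^{-n}$ and
supported in $\{|m|/2\le|z|\le3|m|/2\}$. The sum of these densities is bounded. Therefore,
with a new constant $C_n$,
\begin{equation}\label{eq:lattice}
  \mathbb P(x\in F_G)\le C_n\mu\qquad\text{for every }x\in\R^n .
\end{equation}
This is the lattice averaging argument of \cite{Naz,Jam}.

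\emph{A function that is small on $E$.} Almost surely $\omega\cdot Gm\ne0$ for all
$m\ne0$. Expand the real periodic function $\Lambda(\ell_G-\one_{E_G})$, which has mean
zero, as $\sum a_me^{iGm\cdot x}$. Following \cite{HL}, put
\[
  Q_G=\exp\Bigl(2\sum_{\omega\cdot Gm<0}a_me^{iGm\cdot x}\Bigr),
  \qquad\text{so that}\qquad |Q_G|=e^{\Lambda(\ell_G-\one_{E_G})}.
\]
The Fej\'er means of the exponent have real part at most $\Lambda\ell_G$, so their
exponentials converge to $Q_G$ in $L^2$ of a period cell. Thus $Q_G$ has mean $1$, and all
its other frequencies $Gm$ satisfy $\omega\cdot Gm<0$. In particular $Q_G$ is causal. The
function $1-Q_G$ is a bounded pointwise limit of trigonometric polynomials with frequencies
$Gm$, $m\neq0$. By \eqref{eq:chirp} with $\tau=1$,
\begin{equation}\label{eq:shift}
  (1-Q_G)\widetilde\one_F=\widetilde\one_{F_G}(1-Q_G)\widetilde\one_F .
\end{equation}

\emph{A function that is small on $F_G$.} For each $x'$, let $p_G(z,x')$ be the outer
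function in $\{\im z>0\}$ with boundary modulus $\exp(-\Lambda\one_{F_G}(x_1,x'))$, given
by the Herglotz formula. Then $\log|p_G|$ is the Poisson integral of
$-\Lambda\one_{F_G}$. By \eqref{eq:lattice} and Jensen's inequality,
\[
  e^{-2C_n\mu\Lambda}\le\Ex|p_G(z,x')|^2\le1\qquad\text{for all }z\text{ and }x'.
\]
Let $(e_j)$ be a real orthonormal basis of $L^2(\mathbb P)$, and let
$p_j=\Ex[e_jp_G]$. For each $x'$ we obtain functions $r_j(\cdot,x')$ satisfying
\eqref{eq:corona} with $\delta=e^{-C_n\mu\Lambda}$. They can be chosen measurably in $x'$ by
the Jankov--von Neumann selection theorem \cite[Thm.~18.1]{Kec}. We use the same letters
for the boundary values on $\R^n$. The operators $\widetilde p_G$ and $\widetilde r_j$ are
causal.

\emph{The partition.} For a bounded measurable family of operators $T_G$, put
\[
  \mathcal R(T_G)=\sum_j\widetilde r_j\,\Ex[e_jT_G].
\]
By the Cauchy--Schwarz and Bessel inequalities, the series converges strongly and
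$\|\mathcal R(T_G)\|\le Ce^{4C_n\mu\Lambda}\sup_G\|T_G\|$. Also
$\mathcal R(\widetilde p_G)=I$ by \eqref{eq:corona}. Define the causal operator
\[
  A=\mathcal R(\widetilde p_GQ_G),\qquad\text{so that}\qquad
  I-A=\mathcal R\bigl(\widetilde p_G(1-Q_G)\bigr).
\]
We have $\|Q_G\|\le e^{\mu\Lambda}$ and $\|Q_G\one_E\|\le e^{\mu\Lambda-\Lambda}$. Since
$|p_G|=e^{-\Lambda}$ on $F_G$, identity \eqref{eq:shift} gives
$\|\widetilde p_G(1-Q_G)\widetilde\one_F\|\le2e^{\mu\Lambda-\Lambda}$. The lemma follows
with $c_n=(4C_n+1)^{-1}$.
\end{proof}

\subsection{Phase-space estimates}
Let $u$ be as in Proposition~\ref{prop:interior}, and put $f=u(0)$ and $g=u(1)$. Fix
$0<\eps<1/10$. Removing a large ball from $E$ and $F$ preserves \eqref{eq:hyp}, so we may
assume that $|E|$ and $|F|$ are as small as we wish in terms of $n$ and $\eps$. From now on
constants may depend on $u$, $\gamma$, $\eps$ and $n$. Put
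\[
  \kappa=\gamma/\eps,\qquad K=8\kappa\gamma,\qquad
  w_y(x)=w(x)e^{-\kappa|x-y|^2},\qquad\Phi(y,\xi)=\widehat{f_y}(\xi).
\]
The function $\Phi$ is bounded. We first show that it is small at outgoing frequencies.

\begin{lemma}\label{lem:outgoing}
If $|\omega|=1$ and $0\le\rho\le\omega\cdot y$, then the $L^2$ and $L^\infty$ norms of
$\Phi(y,\cdot)$ over $\{\omega\cdot\xi\ge K\rho\}$ are at most
$Ce^{-(1-2\eps)\gamma\rho^2}$.
\end{lemma}

\begin{proof}
Put $\lambda=2\gamma\rho$, so that $K\rho=4\kappa\lambda$. Let $N(w)$ be the sum of the
$L^2$ and $L^\infty$ norms of $\widehat{w_y}$ over $\{\omega\cdot\xi\ge4\kappa\lambda\}$.
Clearly $N(w)\le C\|w\|$. We claim that, for $w\in L^2$ and $0\le s\le1$,
\begin{equation}\label{eq:window}
  N(w)\le Ce^{-\lambda\rho+\lambda^2/4\kappa}\,\|e^{\lambda\omega\cdot x}U(s)w\| .
\end{equation}
Suppose the right side is finite, and let $k$ be the Fourier transform of
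$e^{\lambda\omega\cdot x}U(s)w$. Then $\widehat{U(s)w}$ belongs to the Hardy space of the
strip $\{\eta+i\sigma\omega:0<\sigma<\lambda\}$. Since
$\hat w(\zeta)=e^{is\zeta\cdot\zeta}\widehat{U(s)w}(\zeta)$, we have
$|\hat w(\eta+i\lambda\omega)|=e^{-2s\lambda\omega\cdot\eta}|k(\eta)|$. Shifting the contour
in
\[
  \widehat{w_y}(\xi)=c\int\hat w(\eta)\,e^{-|\xi-\eta|^2/4\kappa}e^{i(\eta-\xi)\cdot y}\,d\eta
\]
by $i\lambda\omega$ gives
\[
  |\widehat{w_y}(\xi)|\le Ce^{-\lambda\omega\cdot y+\lambda^2/4\kappa}
  \int e^{-2s\lambda\omega\cdot\eta-|\xi-\eta|^2/4\kappa}\,|k(\eta)|\,d\eta .
\]
If $\omega\cdot\xi\ge4\kappa\lambda$ and $\omega\cdot\eta<0$, then
$|\xi-\eta|^2\ge16\kappa\lambda|\omega\cdot\eta|$. So for $\omega\cdot\xi\ge4\kappa\lambda$
the kernel is at most $e^{-|\xi-\eta|^2/8\kappa}$ for all $\eta$, and Young's inequality
proves \eqref{eq:window}.

Take $A$ from Lemma~\ref{lem:partition} with $\Lambda=\gamma\rho^2$. Write
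$f=Af+(I-A)f$, and insert Duhamel's formula $f=U(-1)g+i\int_0^1U(-s)S(s)\,ds$ in the second
term. This gives
\begin{align*}
  f={}&\bigl[A\one_Ef+(I-A)\widetilde\one_FU(-1)g\bigr]\\
  &+A(\one_{E^c}f)+(I-A)U(-1)(\one_{F^c}g)+i\int_0^1(I-A)U(-s)S(s)\,ds .
\end{align*}
The bracket has norm at most $Ce^{-(1-\eps)\gamma\rho^2}$. To the other three terms we
apply \eqref{eq:window} and then \eqref{eq:causal}, at the times $0$, $1$ and $s$
respectively. Since $\lambda\omega\cdot x\le\gamma|x|^2+\gamma\rho^2$, their contribution to
$N(f)$ is at most
\[
  C\exp\bigl(-\lambda\rho+\lambda^2/4\kappa+\eps\gamma\rho^2+\gamma\rho^2\bigr)
  =Ce^{-(1-2\eps)\gamma\rho^2}.\qedhere
\]
\end{proof}

Next we use the smallness of $E$ a second time to reach all frequencies that are not too
large.

\begin{lemma}\label{lem:incoming}
For all $y,\xi\in\R^n$ we have
$|\Phi(y,\xi)|\le Ce^{-(1-6\eps)\gamma|y|^2+n|\xi|}$.
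\end{lemma}

\begin{proof}
For $y\neq0$, choose a basis of unit vectors $\omega_1,\dots,\omega_n$ with
$\omega_j\cdot y\ge\rho:=(1-\eps)|y|$. By rotating one fixed basis, we can make the absolute
value of its determinant depend only on $n$ and $\eps$. Put
$\delta=e^{-(1-4\eps)\gamma|y|^2}$. Let $h$ be the Fourier projection of $f_y$ onto
$\{\xi:\omega_j\cdot\xi<K\rho\text{ for all }j\}$. Lemma~\ref{lem:outgoing} gives
$\|f_y-h\|\le C\delta$. Since
$\gamma|x|^2+\kappa|x-y|^2\ge(1-\eps)\gamma|y|^2$, hypothesis \eqref{eq:hyp} gives
$\|f_y\|_{L^2(E^c)}\le C\delta$. Thus $\|h\|\le C$ and $\|h\|_{L^2(E^c)}\le C\delta$.

The function
\[
  h_0(s)=e^{-iK\rho(s_1+\dots+s_n)}\,h(s_1\omega_1+\dots+s_n\omega_n)
\]
has spectrum in the negative orthant. It therefore belongs to the Hardy space $H^2$ of the
product of the lower half-planes. Let $E'$ be the set $E$ in the coordinates $s$. We may
assume $|E'|\le\eps$. Put $h_1=\delta h_0$ on $E'$ and $h_1=h_0$ elsewhere, so that
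$\|h_1\|\le C\delta$. Let $\mathbf i=(i,\dots,i)$, and let
$P(s)=\prod_j(\pi(1+s_j^2))^{-1}\le1$ be the Poisson kernel. Then
\[
  \log|h_0(s-\mathbf i)|\le(P*\log|h_0|)(s)\le\log\bigl(P*|h_1|\bigr)(s)+\eps\log(1/\delta).
\]
Hence $\|h_0(\cdot-\mathbf i)\|\le C\delta^{1-\eps}$. By Plancherel's theorem this bounds
the norm of $\exp\bigl(\sum_j(\omega_j\cdot\xi-K\rho)\bigr)\hat h(\xi)$. Adding $f_y-h$, we
obtain
\[
  \|e^{-n|\xi|}\Phi(y,\xi)\|_{L^2_\xi}\le Ce^{nK|y|}e^{-(1-5\eps)\gamma|y|^2}.
\]
Finally, $e^{\kappa|y|^2}\Phi(y,\xi)$ is an entire function of $2\kappa y-i\xi$. So
$\log|\Phi(y,\xi)|+\kappa|y-y_0|^2$ is plurisubharmonic for every $y_0$, and
$|\Phi(y_0,\xi_0)|^2$ is at most a constant times the integral of $|\Phi|^2$ over the unit
ball about $(y_0,\xi_0)$. This gives the pointwise bound.
\end{proof}

\begin{lemma}\label{lem:entire}
The function $\hat f$ extends to an entire function. Put $\gamma_1=(1-7\eps)\gamma$. For
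$0<\tau\le1$ and $\xi,\lambda\in\R^n$ with $\xi\cdot\lambda\le0$,
\[
  |\hat f(\xi+i\lambda)|\le C_\tau\ip\xi^n
  \exp\bigl(\tau|\xi\cdot\lambda|+|\lambda|^2/4\gamma_1\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:incoming}, $\int e^{-i\eta\cdot y}\Phi(y,\xi)\,dy$ is entire in
$\eta\in\C^n$. For almost every real $\eta$ it equals
$c\,e^{-\eta\cdot\eta/4\kappa}\hat f(\xi+\eta)$. Hence $\hat f$ is entire, and the choice
$\eta=i\lambda$ gives
\[
  |\hat f(\xi+i\lambda)|\le C\int e^{\lambda\cdot y}|\Phi(y,\xi)|\,dy .
\]
If $|\xi|$ is bounded, Lemma~\ref{lem:incoming} finishes the proof, so let $|\xi|$ be
large. Where $\eps\gamma|y|^2\ge n|\xi|$, that lemma gives
$|\Phi|\le Ce^{-\gamma_1|y|^2}$. This region contributes at most
$Ce^{|\lambda|^2/4\gamma_1}$.

The remaining $y$ satisfy $|y|^2\le C|\xi|$ and fill a volume at most $C\ip\xi^n$. Let
$z=y+s\xi$, $s\ge0$, be the point of the ray $y+[0,\infty)\xi$ closest to the origin. Then
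$s\le|y|/|\xi|\le\tau$. We claim that $|\Phi(y,\xi)|\le Ce^{-\gamma_1|z|^2}$. We may assume
that $|z|$ is large. The vector $\omega_0=z/|z|$ satisfies $\omega_0\cdot\xi\ge0$ and
$\omega_0\cdot y=|z|$. Let $\omega$ be the unit vector in the direction of
$\omega_0+2K|y|\,\xi/|\xi|^2$. Then
\[
  \omega\cdot\xi\ge K|y|,\qquad\omega\cdot y\ge|z|-C|y|^2/|\xi|\ge|z|-C .
\]
Lemma~\ref{lem:outgoing} with $\rho=|z|-C\le|y|$ proves the claim. To conclude, note that
\[
  \lambda\cdot y=\lambda\cdot z+s|\xi\cdot\lambda|
  \le\gamma_1|z|^2+|\lambda|^2/4\gamma_1+\tau|\xi\cdot\lambda| .\qedhere
\]
\end{proof}

\subsection{Interior decay and conclusion}
As in \cite{KPV}, we now propagate one half of the frequencies forward from time $0$ and
the other half backward from time $1$.

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Fix $t\in(0,1)$, put $\tau=\min(t,1-t)$, and choose $\eps$ so that $\gamma_1>\gamma'$. The
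function
\[
  \hat u(\zeta,t)=e^{-it\zeta\cdot\zeta}\hat f(\zeta)
  -i\int_0^te^{-i(t-s)\zeta\cdot\zeta}\hat S(\zeta,s)\,ds
\]
is entire. Put $H(\zeta)=\int_0^1|\hat S(\zeta,s)|\,ds$, so that
$\|H(\cdot+i\lambda)\|\le Ce^{|\lambda|^2/4\gamma}$. For $\zeta=\xi+i\lambda$ we have
$|e^{-it\zeta\cdot\zeta}|=e^{2t\xi\cdot\lambda}$. If $\xi\cdot\lambda\le0$,
Lemma~\ref{lem:entire} therefore gives
\begin{equation}\label{eq:pointwise}
  |\hat u(\zeta,t)|\le C\ip\xi^ne^{-\tau|\xi\cdot\lambda|+|\lambda|^2/4\gamma_1}+H(\zeta).
\end{equation}
The same argument applied to $\overline{u(x,1-t)}$ proves \eqref{eq:pointwise} for
$\xi\cdot\lambda\ge0$.

The first term in \eqref{eq:pointwise} is large only near the hypersurface
$\xi\cdot\lambda=0$, and we remove it by subharmonicity. Fix $\zeta=\xi+i\lambda$, choose a
coordinate vector $e$ with $|\xi\cdot e|\ge|\xi|/\sqrt n$, and put
$\zeta_\vartheta=\zeta+e^{i\vartheta}e$. Then
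\[
  \re\zeta_\vartheta\cdot\im\zeta_\vartheta
  =\xi\cdot\lambda+(\xi\cdot e)\sin\vartheta+(\lambda\cdot e)\cos\vartheta
  +\tfrac12\sin2\vartheta .
\]
Uniformly in $\lambda$, this has modulus at least $\ip\xi^{1/2}$ outside a set of
$\vartheta\in[0,2\pi]$ of measure at most $C\ip\xi^{-1/4}$. Put
\[
  M=e^{(|\lambda|+1)^2/4\gamma_1},\qquad H_1(\vartheta)=H(\zeta_\vartheta)+M\ip\xi^{-n}.
\]
By \eqref{eq:pointwise}, $|\hat u(\zeta_\vartheta,t)|$ is at most $CH_1(\vartheta)$ outside
the exceptional set and at most $C\ip\xi^{2n}H_1(\vartheta)$ on it. Since
$\ip\xi^{-1/4}\log\ip\xi$ is bounded, the sub-mean value property of $\log|\hat u|$ and
Jensen's inequality give
\[
  |\hat u(\zeta,t)|\le C\int_0^{2\pi}H_1(\vartheta)\,d\vartheta .
\]
Summing over the $n$ choices of $e$ and integrating in $\xi$, we get
$\|\hat u(\cdot+i\lambda,t)\|\le CM$ for all $\lambda\in\R^n$. By the Paley--Wiener
theorem,
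\[
  \|e^{\lambda\cdot x}u(t)\|\le Ce^{(|\lambda|+1)^2/4\gamma_1}.
\]
Squaring and integrating against $e^{-|\lambda|^2/2\gamma'}\,d\lambda$ shows that
$e^{\gamma'|x|^2}u(t)\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:interior} applies with $S=Vu$. Choose $\gamma'<\gamma$ and $t_0>0$
with $4\gamma'(1-2t_0)>1$. Then $e^{\gamma'|x|^2}u(t)\in L^2$ for $t=t_0$ and $t=1-t_0$, and
\eqref{eq:ekpv} gives $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Let $T$ be the invertible operator $u(0)\mapsto u(1)$. Its Dyson series converges in norm.
Each term is an integral over $0<t_1<\dots<t_k<1$ of the uniformly bounded operators
\[
  U(1-t_k)V(t_k)U(t_k-t_{k-1})\cdots V(t_1)U(t_1).
\]
Since $\sup_t\|V(t)\|_{L^1}<\infty$, these are uniformly bounded from $L^1$ to $L^\infty$
when all time gaps are bounded below. Thus $T$ is a norm limit of operators with bounded
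kernels, and $\one_FT\one_E$ is compact. If the inequality failed, there would be unit
vectors $f_k$ with $\one_{E^c}f_k\to0$ and $\one_{F^c}Tf_k\to0$. Then
$Tf_k=\one_FT\one_Ef_k+o(1)$, so a subsequence of $f_k$ would converge. Its limit would
contradict Theorem~\ref{thm:main}.
\end{proof}

\section{The construction}\label{sec:construction}

The solution in Theorem~\ref{thm:example} will be radial, and even if $n=1$. Write $r=|x|$
and
\[
  L=i\partial_t+\partial_r^2-q(r),\qquad q(r)=\frac{(n-1)(n-3)}{4r^2}.
\]
For $r>0$, the function $u=r^{-(n-1)/2}v(r,t)$ solves \eqref{eq:schr} if and only if
$Lv=Vv$. We first work outside a ball and for $t\le1/2$. The guiding idea, which goes back
to Meshkov \cite{Mes}, is that a wave can be cut off at the cost of a small potential
wherever another wave is much larger.

\subsection{The background wave}
We need a wave that beats the critical Gaussian by more than any power of $r$. The profiles
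in \cite{FS} gain a fixed power, so we use a translated Gaussian instead.

\begin{lemma}\label{lem:B}
There are $r_0\ge2$ and a smooth solution of $LB=0$ on $[r_0,\infty)\times[0,1]$ such that
$B(r,1-t)=\overline{B(r,t)}$ and
\[
  |B|\ge e^{-r^2},\qquad|\partial^\alpha B|\le C_\alpha e^{-r^2/4-r/4}
  \quad\text{for all }\alpha .
\]
\end{lemma}

\begin{proof}
Put $z=1+i(2t-1)$ and $\Psi(r,t)=z^{-1/2}\exp(-(r+1)^2/2z)$. Then
$i\Psi_t+\Psi_{rr}=0$ and $1/4\le\re(1/2z)\le1/2$. For $n=1$ take $B=\Psi$. For $n\ge2$
take $B=r^{(n-1)/2}b$, where
\[
  b(r,t)=\int_1^\infty\Psi(rs,t)\,(s^2-1)^{(n-3)/2}\,ds .
\]
This is a radial free wave for $r>0$, because
\[
  ib_t+b_{rr}+\frac{n-1}r\,b_r
  =\frac1r\int_1^\infty\partial_s\bigl[(s^2-1)^{(n-1)/2}\Psi_r(rs,t)\bigr]\,ds=0 .
\]
The symmetry and the upper bounds follow from those of $\Psi$. The substitution
$s=1+\sigma/r^2$ and dominated convergence show that, uniformly in $t$,
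\[
  \frac{r^{n-1}b}{\Psi}\longrightarrow
  \int_0^\infty e^{-\sigma/z}(2\sigma)^{(n-3)/2}\,d\sigma\ne0
  \qquad\text{as }r\to\infty .
\]
This gives the lower bound if $r_0$ is large.
\end{proof}

\subsection{Fast packets}
Let $\Pi=[r_0,\infty)\times[0,1/2]$. The letter $R$ will run over the powers of $2$ with
$R\ge R_0$. We take $R_0$ to be a sufficiently large power of $2$, and all constants are
independent of $R$ and $R_0$. Put $N_R=R^{2n+20}$, and let $\Gamma_R$ be the part in $\Pi$
of the line $r=R-2N_Rt$.

\begin{lemma}\label{lem:packet}
There are $P_R,e_R\in C^\infty(\Pi)$ with $L(P_R+e_R)=0$ and the following properties.
\begin{enumerate}
\item[\textup{(i)}] $P_R$ is supported in $\{|r-R+2N_Rt|\le R^{-n}\}$, and $|P_R|\ge1/2$ on
$\Gamma_R$.
\item[\textup{(ii)}] $|\partial^\alpha P_R|\le C_\alpha R^{C_\alpha}$ for all $\alpha$.
\item[\textup{(iii)}] $e_R(\cdot,0)=0$, and $|\partial^\alpha e_R|\le C_\alpha e^{-R^3}$ for
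$r\le4R$ and all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use geometric optics in the region $r\ge1$. Put $N=N_R$ and $s=r-R+2Nt$. For a function
$b(s,t)$,
\[
  L\bigl(e^{-iNr-iN^2t}b\bigr)=e^{-iNr-iN^2t}(i\partial_t+M_t)b,
  \qquad M_t=\partial_s^2-q(s+R-2Nt).
\]
Choose a Gevrey function $\chi$ supported in $[-1,1]$, with $\chi(0)=1$ and
$|\chi^{(k)}|\le C^{k+1}k!^2$. Define
\[
  b_0=\chi(R^ns),\qquad b_{j+1}(s,t)=i\int_0^tM_{t'}b_j(s,t')\,dt',\qquad J=2R^3 .
\]
The integrals involve only values $r\ge1$, where $|q^{(k)}|\le C^{k+1}k!$. All $b_j$ are
supported in $|s|\le R^{-n}$, and on this support $t\le R/N$.

Let $j,m\le J$. Leibniz's rule writes $\partial_s^mM_{t_j}\cdots M_{t_1}b_0$ as a sum of at
most $2^j(j+1)^{2j+m}$ terms, each bounded by $C(CR^nJ^2)^{2j+m}$. Hence
\[
  |\partial_s^mb_j|\le C(R/N)^j(CR^{n+9})^{2j+m}\le C(C'/R)^j(CR^{n+9})^m .
\]
By the recursion, a derivative in $t$ lowers $j$ by at most one and costs a power of $R$.
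So $|\partial^\alpha b_j|\le C_\alpha R^{C_\alpha}e^{-j}$ for $j\le J$. The restriction
$m\le J$ is harmless here, since for each $\alpha$ it excludes only finitely many $R$.

The function $P_R=e^{-iNr-iN^2t}\sum_{j=0}^Jb_j$ thus satisfies (i) and (ii). Moreover
$LP_R=e^{-iNr-iN^2t}M_tb_J$, and its derivatives are bounded by
$C_\alpha R^{C_\alpha}e^{-2R^3}$. Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le3/2$ and
$\zeta=1$ for $r\ge2$. Solve
\[
  (i\partial_t+\Delta)e=-\zeta(r)\,r^{-(n-1)/2}LP_R\quad\text{on }\R^n\times[0,1/2],
  \qquad e(\cdot,0)=0,
\]
and put $e_R=r^{(n-1)/2}e$. The right side is radial and supported in $|x|\le2R$. Energy
estimates in $H^m$ and Sobolev's inequality give (iii).
\end{proof}

\subsection{An approximate solution}
Define two closed subsets of the $(r,t)$-plane by
\begin{align*}
  T_R&=\{R-2N_Rt\le r\le2R-2N_{2R}t\},\\
  \Omega_R&=\{r\le3R/2,\ t\le1/4\}\cup\{r\le2R-2N_{2R}t\}.
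\end{align*}
The set $T_R\cap\Pi$ is a triangle with base $[R,2R]\times\{0\}$. Its other sides lie on
$\Gamma_R$ and $\Gamma_{2R}$, and they meet at a point with $r\ge0.99R$. The set
$\partial\Omega_R\cap\Pi$ is a polygonal path $\Sigma_R$. It starts at $(2R,0)$, follows
$\Gamma_{2R}$ to $r=3R/2$, continues with $r$ fixed to $t=1/4$, and then with $t$ fixed to
$r=r_0$.

Let $\phi_R$ and $\chi_R$ be the indicator functions of $T_R$ and $\Omega_R$, mollified at
the scales $e^{-R^{2/3}}$ and $e^{-R^{5/2}}$ respectively. These scales are smaller than
any power of $1/R$. Hence, in $\Pi$, the function $\phi_R$ is supported in
$\{0.9R\le r\le2.1R,\ t\le1/8\}$. The function $\chi_R$ is supported in
$\{r\le2.1R,\ t\le0.3\}$ and equals $1$ near the support of $P_R$. Given complex numbers
$c_0$ and $c_R$ in the disc $\{|c-1|\le1/2\}$, set
\begin{equation}\label{eq:w}
  w=c_0\Bigl(1-\sum_R\phi_R\Bigr)B+\sum_Rc_R\,e^{-\sqrt R}\,(P_R+\chi_Re_R).
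\end{equation}
By Lemmas~\ref{lem:B} and~\ref{lem:packet}, every derivative of $w$ is bounded and rapidly
decreasing in $r$, uniformly in the coefficients and in $R_0$.

Suppose that $r\ge R_0$ and $|r-R|>R^{-n}$ for all $R$. Then exactly one $\phi_R(r,0)$
equals $1$ and the others vanish. All $P_R(r,0)$ and $e_R(r,0)$ vanish too. Therefore
\begin{equation}\label{eq:support}
  w(r,0)=0\qquad\text{if }r\ge R_0\text{ and }|r-R|>R^{-n}\text{ for all }R .
\end{equation}

The error $Lw$ is concentrated near the \emph{paths} $\Gamma_R$ and $\Sigma_R$. We have to
keep the zeros of $w$ away from them. To each path $\pi$ we attach a number $\delta_\pi$,
namely
\[
  \delta_{\Gamma_R}=e^{-3\sqrt R},\qquad\delta_{\Sigma_R}=e^{-7R^2}.
\]
The \emph{tube} of $\pi$ is its closed $3\delta_\pi^2$-neighbourhood in $\Pi$.

\begin{lemma}\label{lem:zeros}
The coefficients can be chosen so that $|w|\ge\delta_\pi$ on the tube of every path $\pi$.
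\end{lemma}

\begin{proof}
At each point of $\Gamma_R$, the function multiplying $c_R$ in \eqref{eq:w} has modulus at
least $b=e^{-\sqrt R}/4$. At each point of $\Sigma_R$, the function multiplying $c_0$ or
the one multiplying $c_{2R}$ has modulus at least $b=e^{-3R^2}$. Indeed, a point of
$\Sigma_R$ within $e^{-R^{2/3}}$ of $\Gamma_{2R}$ has $|P_{2R}|\ge1/3$, by
Lemma~\ref{lem:packet}. At the other points of $\Sigma_R$, all the functions $\phi_{R'}$
vanish and $|B|\ge e^{-9R^2/4}$.

Choose the coefficients independently and uniformly in the disc. At a given point of $\pi$,
the probability that $|w|<2\delta_\pi$ is at most $C\delta_\pi^2/b^2$. The function $w$ is
uniformly Lipschitz and $\pi$ has length at most $CR$. So it suffices to have
$|w|\ge2\delta_\pi$ on a net of $CR/\delta_\pi$ points of $\pi$. This fails with
probability at most $CR\delta_\pi/b^2\le CRe^{-\sqrt R}$. For large $R_0$ the sum over all
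paths is less than $1$.
\end{proof}

\subsection{Reality of the potential}
Fix coefficients as in Lemma~\ref{lem:zeros}. Let $\mathcal N$ be the class of sums
$h=\sum_\pi h_\pi$, where $h_\pi\in C^\infty(\Pi)$ is supported in the tube of $\pi$ and
\[
  |\partial^\alpha h_\pi|\le C_{\alpha,k}\,\delta_\pi^k\,e^{-r^2/4}
  \qquad\text{for all }\alpha\text{ and }k .
\]
This class is stable under differentiation and under multiplication by functions all of
whose derivatives are bounded. By Lemma~\ref{lem:zeros}, it is also stable under termwise
division by $w$ or $\bar w$.

\begin{lemma}\label{lem:div}
The error $S=Lw$ belongs to $\mathcal N$, and there are real $Z_0,Z_1\in\mathcal N$ with
\[
  \partial_tZ_0+\partial_rZ_1=2\im(\bar wS).
\]
\end{lemma}

\begin{proof}
Since $\chi_R=1$ near the support of $P_R$,
\[
  S=-c_0\sum_R[L,\phi_R]B+\sum_Rc_Re^{-\sqrt R}[L,\chi_R]e_R .
\]
The term $[L,\phi_R]B$ is supported within $CN_{2R}e^{-R^{2/3}}$ of
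$\Gamma_R\cup\Gamma_{2R}$, in the region $r\ge0.9R$. By Lemma~\ref{lem:B}, its derivatives
are bounded by
\[
  C_\alpha\exp(C_\alpha R^{2/3}-R/5)\,e^{-r^2/4}.
\]
The term $[L,\chi_R]e_R$ is supported within $CN_{2R}e^{-R^{5/2}}$ of $\Sigma_R$, in the
region $r\le3R$. Its derivatives are bounded by $C_\alpha e^{-R^3/2}$. In both cases the
distance to the path is less than $\delta_\pi^2$.

A partition of unity now splits $S$ into pieces, at most $\delta_\pi^{-4}$ for each path
$\pi$. Each piece $S'$ is supported in a disc of radius $2\delta_\pi^2$ about a point
$z_1=(r_1,t_1)\in\pi$, and its derivatives are bounded by
$C_{\alpha,k}\delta_\pi^ke^{-r_1^2/4}$ for all $k$. In particular $S\in\mathcal N$.

Apply Stein's extension operator \cite[Ch.~VI]{Stein} to $2\im(\bar wS')$ and multiply by a
cutoff. This gives a real function $\varrho\in C_c^\infty(\R^2)$ that equals
$2\im(\bar wS')$ on $\Pi$, obeys the same kind of bounds, and is supported within
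$3\delta_\pi^2$ of $z_1$. Let $z(s)$, $0\le s\le\ell$, be the unit speed curve that follows
$\pi$ from $z_1$ to $r=r_0$ and then continues with $t$ fixed to $r=r_0-1$. The vector field
\[
  Y(z)=\int_0^\ell z'(s)\,\varrho\bigl(z+z_1-z(s)\bigr)\,ds
\]
has divergence $\varrho(z)-\varrho(z+z_1-z(\ell))$, which equals $\varrho(z)$ on $\Pi$. Its
restriction to $\Pi$ is supported in the tube of $\pi$. Since $r$ does not increase along
the curve, we have $r\le r_1+3\delta_\pi^2$ on the support of $Y$, and so
$e^{-r_1^2/4}\le Ce^{-r^2/4}$ there. Also $\ell\le CR$. Summing the fields $Y$ over all
pieces gives $(Z_1,Z_0)$.
\end{proof}

\begin{proposition}\label{prop:exterior}
There are smooth functions $\Theta$ and $V$ on $\Pi$, with all derivatives
$O(e^{-r^2/4})$, such that $V$ is real and $v=we^{\Theta}$ solves $Lv=Vv$. For $t\ge1/3$ we
have $v=c_0B$ and $V=0$.
\end{proposition}

\begin{proof}
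Put $j=2\im(\bar ww_r)$. The equation $Lw=S$ gives
\begin{equation}\label{eq:cont}
  \partial_t|w|^2+\partial_rj=2\im(\bar wS).
\end{equation}
For large $R_0$, the function $Z_0/|w|^2\in\mathcal N$ has modulus at most $1/2$. Define
$\Theta=\sigma+i\theta$ by
\[
  e^{2\sigma}=1-\frac{Z_0}{|w|^2},\qquad
  \theta(r,t)=-\frac12\int_r^\infty e^{-2\sigma}
  \Bigl(\frac{Z_0\,j}{|w|^4}-\frac{Z_1}{|w|^2}\Bigr)\,dr' .
\]
Then $\sigma$ and $\theta_r$ belong to $\mathcal N$, and all derivatives of $\Theta$ are
$O(e^{-r^2/4})$. We have $Lv=Vv$ with
\[
  V=\frac Sw+2\,\frac{\Theta_r}{w}\,w_r+i\Theta_t+\Theta_{rr}+\Theta_r^2 .
\]
The two quotients lie in $\mathcal N$, so $V$ is smooth and has the stated decay.

By the choice of $\Theta$,
\[
  |v|^2=|w|^2-Z_0,\qquad2\im(\bar vv_r)=j-Z_1 .
\]
By \eqref{eq:cont} and Lemma~\ref{lem:div}, $v$ therefore satisfies the continuity equation
$\partial_t|v|^2+2\partial_r\im(\bar vv_r)=0$. This says that $|v|^2\im V=0$, so $V$ is real
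where $w\ne0$. A zero of $w$ lies in no tube. There every element of $\mathcal N$ vanishes
with all its derivatives, and $V=-\theta_t$ is again real. Finally, the tubes and the
supports of $\phi_R$, $\chi_R$ and $P_R$ all lie in $\{t<1/3\}$, which gives the last
assertion.
\end{proof}

\subsection{The inner region and conclusion}
It remains to reflect in time and to fill in the ball. The latter is done by the inverse
design used in \cite{FS}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Divide $v$ by $c_0$, and extend to $1/2\le t\le1$ by
\[
  v(r,t)=\overline{v(r,1-t)},\qquad V(r,t)=V(r,1-t).
\]
Near $t=1/2$ we have $v=B$ and $V=0$, so the extensions are smooth. Since $V$ is real,
$u=r^{-(n-1)/2}v$ solves \eqref{eq:schr} for $r\ge r_0$ and $0\le t\le1$.

For $r_0\le r\le r_0+2$, the functions $\phi_R$ vanish, and the second sum in \eqref{eq:w}
is smaller than $|c_0B|$ if $R_0$ is large. So there we can write
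$u=\sqrt{\rho_1}\,e^{i\varphi_1}$ with $\rho_1>0$ and $\varphi_1$ smooth and real. Put
$r_*=r_0+1$. Choose a smooth positive radial function $\rho$ on
$\{|x|\le r_0+2\}\times[0,1]$ that equals $\rho_1$ for $r\ge r_*$ and satisfies
\begin{equation}\label{eq:flux}
  \frac d{dt}\int_0^{r_*}\rho(s,t)\,s^{n-1}\,ds
  =-2r_*^{n-1}\,(\rho_1\partial_r\varphi_1)(r_*,t).
\end{equation}
To do so, take any positive smooth radial extension of $\rho_1|_{r\ge r_*}$ and add
$m(t)\psi(r)$, where $\psi\ge0$ is a nonzero bump supported in $0<r<1$. Condition
\eqref{eq:flux} determines $m$ up to a constant, which we choose so that $m>0$.

Define $\varphi$ by $\varphi(r_*,t)=\varphi_1(r_*,t)$ and
\[
  \partial_r\varphi(r,t)=-\frac r{2\rho(r,t)}\int_0^1\rho_t(rs,t)\,s^{n-1}\,ds .
\]
Then $\varphi$ is a smooth radial function of $x$, and
$\rho_t+2\operatorname{div}(\rho\nabla\varphi)=0$. The pair $(\rho_1,\varphi_1)$ satisfies
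the same equation, so \eqref{eq:flux} implies $\varphi=\varphi_1$ for $r\ge r_*$. Redefine
$u=\sqrt\rho\,e^{i\varphi}$ for $|x|\le r_0+2$. There $u$ solves \eqref{eq:schr} with the
smooth real potential
\[
  V=-\varphi_t-|\nabla\varphi|^2+\frac{\Delta\sqrt\rho}{\sqrt\rho},
\]
which agrees with the previous one for $r\ge r_*$.

We have obtained a nonzero solution in $C^\infty([0,1];\mathcal S(\R^n))$, and $V$ has the
required decay. By \eqref{eq:support} and the reflection, $u(\cdot,0)$ and $u(\cdot,1)$
vanish outside
\[
  E=\{|x|\le R_0\}\cup\bigcup_R\bigl\{\bigl||x|-R\bigr|\le R^{-n}\bigr\}.
\]
This set is closed, and $|E|\le CR_0^n+C\sum_RR^{-1}<\infty$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[Other times and unequal weights]
Scaling and the Appell transformation \cite{EKPV-Duke} preserve finiteness of measure and
reality of the potential. They turn our results into the following statement on $[0,T]$.
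Let $\alpha,\beta>0$, and assume
\[
  |V(x,t)|\le C\exp\Bigl(-\frac{T^2|x|^2}{(\alpha t+\beta(T-t))^2}\Bigr),
\]
which is the condition on the time-dependent part of the potential in
\cite[Thm.~1]{EKPV-Duke}. Suppose that $e^{|x|^2/\beta^2}u(\cdot,0)$ and
$e^{|x|^2/\alpha^2}u(\cdot,T)$ are square integrable outside sets of finite measure. If
$\alpha\beta<4T$, then $u\equiv0$. If $\alpha\beta=4T$, then $u$ can be nonzero even when
it vanishes outside these sets. In particular, Benedicks' theorem holds on every time
interval for bounded potentials with fixed compact spatial support, including those of
\cite{FS}, although the latter violate the Hardy endpoint.
\end{remark}

\begin{remark}[The Fourier transform]
For $V=0$, Theorem~\ref{thm:main} has the following consequence. Suppose that
$f\in L^2(\R^n)$, and that $|f(x)|\le Ce^{-a|x|^2}$ and $|\hat f(\xi)|\le Ce^{-b|\xi|^2}$
outside sets of finite measure, with $a,b>0$ and $ab>1/4$. Then $f=0$. For a related
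result, in which decay is assumed on sufficiently dense discrete subsets of the line, see
\cite{RS}.
\end{remark}

\begin{remark}[The role of the endpoint solution]
The two proofs explain why the Hardy constant appears in a theorem about supports.
Proposition~\ref{prop:interior} shows that, at intermediate times, a solution with supports
of finite measure decays essentially as fast as the potential. The construction shows
conversely that the tail of a Gaussian-decaying solution can be erased at the end times by
a potential of about the size of that tail. The example also shows that
Proposition~\ref{prop:interior} does not extend to $t=0$ or $t=1$, since on the shells the
solution has size $e^{-\sqrt R}$, up to a power of $R$. We do not obtain an explicit
constant in Corollary~\ref{cor:obs}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of
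$L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977),
258--267.

\bibitem{Ben} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of
finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.

\bibitem{CF} B. Cassano and L. Fanelli, \emph{Sharp Hardy uncertainty principle and
Gaussian profiles of covariant Schr\"odinger evolutions}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 2213--2233.

\bibitem{DF} P. D'Ancona and D. Fiorletta, \emph{A dynamical Amrein--Berthier uncertainty
principle}, arXiv:2504.13746.

\bibitem{EKPV-Duke} L. Escauriaza, C.~E. Kenig, G. Ponce and L. Vega, \emph{The sharp Hardy
uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. \textbf{155} (2010),
163--187.

\bibitem{EKPV-BAMS} L. Escauriaza, C.~E. Kenig, G. Ponce and L. Vega, \emph{Uniqueness
properties of solutions to Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{49}
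(2012), 415--442.

\bibitem{FS} X.-M. Fu and T. Sun, \emph{Compactly supported real scalar potentials
realizing the Hardy uncertainty endpoint for Schr\"odinger evolutions}, arXiv:2609.20202.

\bibitem{Hardy} G.~H. Hardy, \emph{A theorem concerning Fourier transforms}, J. London
Math. Soc. \textbf{8} (1933), 227--231.

\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in
several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig, \emph{$L^p$ Carleman inequalities and
uniqueness of solutions of nonlinear Schr\"odinger equations}, Acta Math. \textbf{193}
(2004), 193--239.

\bibitem{Jam} P. Jaming, \emph{Nazarov's uncertainty principles in higher dimension},
J. Approx. Theory \textbf{149} (2007), 30--41.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KPV} C.~E. Kenig, G. Ponce and L. Vega, \emph{On unique continuation for nonlinear
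Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{56} (2003), 1247--1262.

\bibitem{Mes} V.~Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions
of second order partial differential equations}, Math. USSR-Sb. \textbf{72} (1992),
343--361.

\bibitem{Naz} F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their
applications to inequalities of the uncertainty principle type}, Algebra i Analiz
\textbf{5} (1993), no.~4, 3--66.

\bibitem{RS} J.~P.~G. Ramos and M. Sousa, \emph{On Pauli pairs and Fourier uniqueness
problems}, arXiv:2410.12065.

\bibitem{Ros} M. Rosenblum, \emph{A corona theorem for countably many functions}, Integral
Equations Operator Theory \textbf{3} (1980), 125--137.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{TW} S. Treil and B.~D. Wick, \emph{The matrix-valued $H^p$ corona problem in the
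disk and polydisk}, J. Funct. Anal. \textbf{226} (2005), 138--172.

\bibitem{WWZ} G. Wang, M. Wang and Y. Zhang, \emph{Observability and unique continuation
inequalities for the Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{21} (2019),
3513--3572.

\end{thebibliography}

\end{document}
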